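\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}

\title[Moduli spaces of birational manifolds]
{Polarized moduli spaces\\ of\\ birational $K$-trivial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

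\begin{abstract}
Wang conjectured that the polarized moduli spaces of $K$ equivalent
manifolds have $K$ equivalent compactifications. We prove this for
birational projective manifolds with $c_1=0$, in every dimension: for
suitable polarizations, the two moduli spaces are open in one projective
variety.

For hyper-K\"ahler manifolds the two spaces can be made equal. An
example in dimension four shows that neither polarization can be
prescribed in advance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We work over $\C$. A birational map $f:X\dashrightarrow X'$ of projective
manifolds is a \emph{$K$ equivalence} if $K_X$ and $K_{X'}$ have the same
pull-back to a resolution of $f$. We call a projective manifold
\emph{$K$-trivial} if its canonical class is numerically trivial. Every
birational map between $K$-trivial manifolds is a $K$ equivalence.

One of the conjectures of Wang \cite[\S4]{W} compares the complex moduli
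of $X$ and $X'$. Its local part predicts that the Kuranishi spaces are
isomorphic and carry $K$ equivalent families. Its global part predicts
that suitable compactifications of the polarized moduli spaces are again
$K$ equivalent.

The local part goes back to results of Koll\'ar and Mori for threefolds
\cite{KM} and of Huybrechts for hyper-K\"ahler manifolds \cite{Huy}. The
deformation of steps of the minimal model program in higher dimensions
was studied by de Fernex and Hacon \cite{dFH}. Families of birational
Calabi--Yau threefolds with equal periods appear in the work of
Szendr\H{o}i \cite{Sz}. We know of no earlier general result on the global
part.

The global part is not a formal consequence of the local one. Unless $f$
is an isomorphism, no class is ample on both $X$ and $X'$. When
$h^{2,0}\neq0$, a polarization of $X$ and a polarization of $X'$ may
therefore cut out different subspaces of the common Kuranishi space. When
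$h^{2,0}=0$, the two monodromy groups may still differ. Finally, it is not
enough that the moduli spaces be birational, since the compactifications
have to contain them unchanged.

In this paper we settle the global part for all $K$-trivial manifolds. We
make no claim about other $K$ equivalences.

\subsection{Polarized moduli spaces}\label{moduli}

Let $X$ be $K$-trivial of dimension $n$, and let $N^1(X)\subset H^2(X,\Q)$
be the span of the divisor classes. A \emph{polarization} is an ample
class $L\in N^1(X)$. We write $M(X,L)$ for the connected component
containing $(X,L)$ in the coarse moduli space of polarized manifolds. It
is unchanged when $L$ is rescaled, and it is quasi-projective
\cite[Theorem 1.14]{Vi}.

The following facts are standard. The Kuranishi space $\Def(X)$ is
smooth, and so is the locus $\Def(X,L)$ where $L$ stays of type $(1,1)$.
The Kuranishi family is universal at each of its points. Locally $M(X,L)$
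is a quotient of such a locus by a finite group \cite{Sch}. Thus $M(X,L)$
is an irreducible normal variety with quotient singularities.

A suitable open part of a Hilbert scheme gives a smooth projective
polarized family $\pi:\cX\to S$, with $S$ smooth, connected and
quasi-projective, such that $X=X_0$ and $S\to M(X,L)$ is surjective. We
call it a \emph{full family} for $(X,L)$.

A birational map of $K$-trivial manifolds is an isomorphism in codimension
one. We use it to identify line bundles, and the spaces $N^1$, on the two
sides. It is an isomorphism as soon as one class is ample on both sides.

\subsection{Main results}

\begin{theorem}\label{main}
Let $X$ and $X'$ be birational $K$-trivial manifolds. There are
polarizations $L$ on $X$ and $L'$ on $X'$, and a projective variety
$\overline M$ with $\Q$-factorial klt singularities, such that $M(X,L)$
and $M(X',L')$ are both dense open subsets of $\overline M$.

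If $h^{2,0}(X)=0$, then $L$ and $L'$ may be chosen independently, each
outside a locally finite union of proper linear sections of its ample
cone.
\end{theorem}

So the compactifications may be taken isomorphic, which is stronger than
the conjectured $K$ equivalence. There is no assumption on the fundamental
group or on the exceptional loci.

By a hyper-K\"ahler manifold we mean an irreducible holomorphic symplectic
manifold. Huybrechts connects two birational ones through families which
need not be projective. We need, and prove, a polarized form of his
theorem.

\begin{theorem}\label{main-2}
Let $X$ and $X'$ be birational projective hyper-K\"ahler manifolds. Any two
nonempty open subcones of their ample cones contain classes $L$ and $L'$
with $M(X,L)=M(X',L')$. In particular $X$ and $X'$ are fibers of one smooth
projective family over an irreducible base.
\end{theorem}

The conjecture does not say which polarizations are meant. The next result
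shows that both of them must be left free.

\begin{theorem}\label{main-3}
There are birational projective hyper-K\"ahler fourfolds $X$, $X'$ and a
polarization $L$ on $X$ such that $M(X,L)$ is unirational, while
$M(X',L')$ is of general type for every polarization $L'$ on $X'$.
\end{theorem}

\subsection{Outline of the contents}

In \S2 we extend a birational map over any projective family to which an
ample class of $X'$ extends. In \S3 this gives a birational map of moduli
spaces, under a monodromy condition which holds for general polarizations
when $L'-L$ stays algebraic under all deformations. In \S4 the period map
places both moduli spaces in one projective variety.

These steps do not apply to hyper-K\"ahler factors, which are treated in
\S5. There we find a monodromy operator taking an ample class of $X$ to an
ample class of $X'$. It comes from a common perpendicular of two geodesics
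in a hyperbolic plane. In \S6 we combine the two methods by means of the
Beauville--Bogomolov decomposition, and then prove Theorem \ref{main-3}.

\section{Deformations of birational maps}

The method of this section, running a minimal model program on the total
space, is that of \cite{KM} and \cite{dFH}. We include the proof because we
do not assume that every divisor class on $X$ extends to the family.

\begin{proposition}\label{deform}
Let $f:X\dashrightarrow X'$ be a birational map of $K$-trivial manifolds.
Let $\pi:\cX\to S$ be a smooth projective family over a smooth connected
quasi-projective variety, with $X_0=X$. Let $\cL'$ be a line bundle on $\cX$
whose restriction $L'$ to $X$ is ample on $X'$.

Then, over a Zariski neighborhood $S^\circ$ of $0$, there is a smooth
projective family $\cX'$ with $X'_0=X'$, and there is an isomorphism
$\cU\cong\cU'$ of open subsets of $\cX|_{S^\circ}$ and $\cX'$ which extends
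$f$. The complements of $\cU$ and $\cU'$ have codimension at least two in
every fiber, and $\cL'$ is relatively ample on $\cX'$.
\end{proposition}

\begin{proof}
Let $\eta$ be the generic point of $S$. We first show that
\begin{equation}\label{sections}
h^0(X_\eta,k\cL')=h^0(X,kL')
\end{equation}
for all sufficiently divisible $k$. For this we may replace $S$ by a smooth
curve through $0$ and a very general point, and we may shrink this curve
around $0$. So assume that the divisor $X\subset\cX$ is principal, and that
$rK_{\cX/S}$ has a nowhere vanishing section $\omega$ for some $r>0$.

Let $A$ be relatively ample, and put $D_\tau=(1-\tau)A+\tau\cL'$ for
$0\le\tau\le1$. Every $D_\tau|_X$ is big. For rational $\tau$, a multiple of
$D_\tau|_X$ has base locus of codimension at least two.

Suppose that $\tau$ is rational and that $D_\tau$ is big on $X_\eta$. Choose
an effective $\Delta\sim_\Q\varepsilon D_\tau$ not containing $X$, with
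$\varepsilon>0$ so small that $(\cX,X+\Delta)$ is plt. By \cite{BCHM} there
is a $(K_\cX+\Delta)$-minimal model program
$$
\cX=\cX^0\dashrightarrow\cX^1\dashrightarrow\cdots\dashrightarrow\cX^m
$$
over $S$, at the end of which the transform $D$ of $D_\tau$ is relatively
nef. It is also a program for $K_\cX+X+\Delta$. Hence the central fiber
$X^i$ of $\cX^i$ is a normal klt variety, birational to $X$.

We claim that $\cX\dashrightarrow\cX^i$ is an isomorphism at all codimension
one points of $X$ and of $X^i$. Assume this for $i$. The curves contracted
in the next step are negative for $D_\tau$. Those in $X^i$ therefore lie in
a base locus of codimension at least two in $X^i$. So the next step is an
isomorphism at the codimension one points of $X^i$.

Now let $P$ be a prime divisor on $X^{i+1}$. The map $\cX^{i+1}\to S$ is
smooth at the generic point of $P$, and $\omega$ trivializes
$rK_{\cX^{i+1}/S}$. So the pluricanonical form $\omega|_X$ does not vanish
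along $P$. Since $X$ is smooth, this form vanishes along every divisor which
is exceptional over $X$. Thus $P$ comes from a divisor on $X$, and the claim
follows.

The claim gives $h^0(X,kD_\tau)=h^0(X^m,kD)$ for sufficiently divisible $k$.
On $X^m$ the divisor $D$ is nef and big and the canonical class is torsion.
By Kawamata--Viehweg vanishing and flatness,
$$
h^0(X,kD_\tau)=h^0(X^m,kD)=h^0(\cX^m_\eta,kD)=h^0(X_\eta,kD_\tau).
$$

The set of $\tau\in[0,1]$ for which $D_\tau$ is big on $X_\eta$ is open and
contains $0$. On this set the volumes of $D_\tau$ on $X_\eta$ and on $X$
agree, by the above and by continuity. The volume on $X$ is positive on all
of $[0,1]$, so the set is also closed. Hence it contains $1$, which proves
\eqref{sections}.

We return to the original base and put $R=\cO_{S,0}$. Take $k$ so divisible
that \eqref{sections} holds for its multiples and that
$\bigoplus_jH^0(X',jkL')$ is generated in degree one. By Grauert's theorem
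the algebra $\bigoplus_jH^0(\cX_R,jk\cL')$ is flat over $R$ and has this ring
as its special fiber. By Nakayama's lemma it is generated in degree one. Its
Proj is flat with special fiber $X'$, so it spreads out to a smooth
projective family $\cX'\to S^\circ$.

The sections of $k\cL'$ define a birational map $\cX\dashrightarrow\cX'$. Let
$U\subset X$ be the open set on which $f$ is an open immersion. The map is
regular along $U$, and it is \'etale there because it restricts to $f$. Hence
it is an open immersion on a neighborhood $\cU$ of $U$, which we take
disjoint from the base locus. The codimension statement holds on the central
fibers, and so on all fibers after shrinking $S^\circ$.
\end{proof}

\section{Birational maps of moduli spaces}

Theorem \ref{main} is trivial for $n=1$, so we assume $n\ge2$. Consider the
maps on $H^2$ obtained by composing parallel transports in polarized
families and isomorphisms of polarized manifolds. Those from $(X,L)$ to
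itself form a group $\Mon(X,L)$. It preserves $L$, the integral classes and
the top intersection form.

Let $N(X,L)\subset N^1(X)$ consist of the classes which stay of type $(1,1)$
on the germ $\Def(X,L)$. Since this germ is smooth and universal at nearby
points, the identity theorem shows that $N(X,L)$ is locally constant in
polarized families. In particular $\Mon(X,L)$ preserves it. We call a class
\emph{persistent} if it stays of type $(1,1)$ on all of $\Def(X)$.

\begin{lemma}\label{general}
Let $N\subset N^1(X)$ be a subspace of persistent classes and let $L_0$ be
ample. For all ample $L\in L_0+N$ outside a locally finite union of proper
affine sections of the ample part of $L_0+N_\R$, the group $\Mon(X,L)$ fixes
$N$ pointwise.
\end{lemma}

\begin{proof}
For $L\in L_0+N$ we have $\Def(X,L)=\Def(X,L_0)$. So $N_0=N(X,L)$ does not
depend on $L$, and it contains $L_0$ and $N$. By the Hodge index theorem the
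form
$$
b_L(u,v)=2\,\frac{(u\cdot L^{n-1})(v\cdot L^{n-1})}{L^n}-u\cdot v\cdot L^{n-2}
$$
is positive definite on $N_0\otimes\R$. It depends continuously on $L$ and is
preserved by $\Mon(X,L)$.

Let $B$ be a compact set of ample classes in $L_0+N_\R$. Only finitely many
automorphisms $h$ of the lattice of integral classes in $N_0$ preserve $b_L$
for some $L\in B$. If such an $h$ does not fix $N$ pointwise, its fixed points
in $L_0+N_\R$ form a proper affine subspace. Every rational $L\in B$ outside
these subspaces has the required property.
\end{proof}

We say that polarizations $L$ on $X$ and $L'$ on $X'$ are \emph{matched} if
$$
L'\in N(X,L)^{\Mon(X,L)}\qu\text{and}\qu L\in N(X',L')^{\Mon(X',L')}.
$$

\begin{proposition}\label{birational}
Suppose that $L$ and $L'$ are matched. There are a smooth variety $S^\circ$
and two polarized families $\cX$, $\cX'$ over it, with birational fibers,
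whose classifying maps
$$
m:S^\circ\to M(X,L),\qquad m':S^\circ\to M(X',L')
$$
are dominant. Moreover $m'=\mu\circ m$ for a birational map
$\mu:M(X,L)\dashrightarrow M(X',L')$.
\end{proposition}

\begin{proof}
Let $\pi:\cX\to S$ be a full family for $(X,L)$. By hypothesis $L'$ extends to
a flat section of $R^2\pi_*\Q$ of type $(1,1)$. By the theorem of the fixed
part \cite{De}, it comes from a Hodge class on a smooth projective
compactification of $\cX$. So a multiple of it is the class of a line bundle
$\cL'$. Proposition \ref{deform} now gives $\cX'\to S^\circ$.

Both $L$ and $L'$ extend to $\Q$-line bundles on $\cX$, and hence on $\cX'$
through $\cU\cong\cU'$. Thus their restrictions $L_s$, $L'_s$ are parallel
transports of $L$, $L'$ in either family.

Suppose that $m(s)=m(t)$, and let $\varphi:(X_s,L_s)\to(X_t,L_t)$ be an
isomorphism. Since $\Mon(X,L)$ fixes $L'$, the map $\varphi$ takes $L'_s$ to
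$L'_t$. The induced birational map $X'_s\dashrightarrow X'_t$ then preserves an
ample class, so $m'(s)=m'(t)$. The converse holds in the same way, because
$\Mon(X',L')$ fixes $L$.

Consequently the closure of the image of $(m,m')$ is generically injective
over both factors. It dominates $M(X,L)$, so $\dim M(X,L)\le\dim M(X',L')$. By
symmetry the dimensions are equal. Hence the closure is the graph of a
birational map.
\end{proof}

\section{Period maps and compactifications}

We use the following part of \cite[Theorem 1.1]{BBT}. Let
$S\to\Gamma\backslash D$ be the period map of a polarized integral variation
of Hodge structure on a smooth variety, with $\Gamma$ arithmetic. Then it
factors, uniquely up to unique isomorphism, into a dominant algebraic map
$S\to P$ and a closed analytic embedding $P\to\Gamma\backslash D$. The variety
$P$ is quasi-projective.

\begin{proposition}\label{glue}
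If $L$ and $L'$ are matched, then $M=M(X,L)$ and $M'=M(X',L')$ are dense open
subsets of one projective variety with $\Q$-factorial klt singularities.
\end{proposition}

\begin{proof}
Let $\hat X\to X$ be the connected cyclic \'etale cover defined by the torsion
line bundle $K_X$. Its \emph{transcendental lattice} is the smallest primitive
Hodge substructure of $H^n(\hat X,\Z)/\text{torsion}$ whose complexification
contains $H^{n,0}$. It consists of primitive classes, so it is polarized by the
cup product up to sign. It is a birational invariant. Indeed, for a birational
morphism $p$ of projective manifolds, $p^*$ is an isometric embedding of Hodge
structures with left inverse $p_*$, and it is bijective on $H^{n,0}$.

The covers $\hat X_t$ form a family over $\Def(X,L)$. The transcendental lattice
at a very general point extends to a subvariation $T$ containing $H^{n,0}$, and
$T$ does not depend on that point. Doing this at every point of $M$, we obtain a
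holomorphic period map
$$
\Phi:M\to\Gamma\backslash D,
$$
where $\Gamma$ is the isometry group of $T$. The map
$H^1(X,T_X)\to\operatorname{Hom}(H^{n,0}(\hat X),H^{n-1,1}(\hat X))$ is
injective. So the local lifts of $\Phi$ are immersions, and $\Phi$ has discrete
fibers.

Define $\Phi'$ on $M'$ in the same way. For very general $s\in S^\circ$, the
points $\Phi(m(s))$ and $\Phi'(m'(s))$ represent the transcendental lattices of
the birational manifolds $\hat X_s$ and $\hat X'_s$. Hence $\Phi$ and $\Phi'$
have the same target, and $\Phi\circ m=\Phi'\circ m'$ by continuity.

Let $S$ be the base of a full family for $(X,L)$, and let $r$ be the order of
$K_X$. The covers $\hat X_s$ form an algebraic family over each Zariski open
subset of $S$ on which $\pi_*\cO(rK_{\cX/S})$ is trivial. So the theorem quoted
above gives an algebraic map $S\to P$. It descends to a holomorphic map $M\to P$
with constructible graph. This is a morphism because $M$ is normal, and it is
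quasi-finite because its fibers are discrete.

In the same way we get a quasi-finite morphism $M'\to P'$. Both $P$ and $P'$
factor the period map of an open subset of $S^\circ$, so $P=P'$ by uniqueness.
The birational map $\mu$ commutes with the maps to $P$. Let $M^+$ be the
normalization of $P$ in the field $\C(M)=\C(M')$. By Zariski's main theorem,
$M\to M^+$ and $M'\to M^+$ are open immersions. Their union $W$ is
quasi-projective and has quotient singularities.

Choose a normal projective compactification $\overline W$ and a log resolution
$g:\widetilde W\to\overline W$ with reduced exceptional divisor $E$. For small
$\varepsilon>0$, run a minimal model program for
$(\widetilde W,(1-\varepsilon)E)$ over $\overline W$ \cite{BCHM}. Its result
$\overline M$ is projective, $\Q$-factorial and klt. Since $W$ is klt, the divisor
$K_{\widetilde W}+(1-\varepsilon)E-g^*K_W$ on $g^{-1}(W)$ is effective with
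support $E$. By the negativity lemma, $\overline M\to\overline W$ is small over
$W$. As $W$ is $\Q$-factorial, it is an isomorphism over $W$.
\end{proof}

\section{Hyper-K\"ahler factors}

Throughout this section $G$ is a finite group, acting not necessarily
faithfully. Two polarized $G$-manifolds are \emph{deformation equivalent} if
they are joined by a finite chain of smooth proper families over connected
bases, each with a fiberwise $G$-action and an invariant polarization.

\begin{proposition}\label{hk}
Let $Y$ and $Y'$ be projective hyper-K\"ahler manifolds with symplectic
$G$-actions, and let $f:Y\dashrightarrow Y'$ be an equivariant birational map.
Let $C$ and $C'$ be nonempty open subcones of their cones of invariant ample
classes. There are rational $\ell\in C$ and $\ell'\in C'$ such that $(Y,\ell)$
and $(Y',\ell')$ are deformation equivalent as polarized $G$-manifolds.
\end{proposition}

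Theorem \ref{main-2} is the case $G=1$. If $N^1(Y)^G$ has rank one, then $f$ is
an isomorphism and there is nothing to prove. We assume from now on that the
rank is at least two.

\subsection{Marked manifolds with a group action}

Let $\Lambda=H^2(Y,\Z)$, with the Beauville--Bogomolov form $q$. Let
$\mathfrak M$ be the component of the space of marked manifolds
$(Z,\theta:H^2(Z,\Z)\cong\Lambda)$ which contains $(Y,\mathrm{id})$, and let
$\Mon\subset O(\Lambda)$ be its stabilizer. We regard a period as an oriented
positive plane $x\subset\Lambda_\R$. A K\"ahler class of $Y$ orients all positive
three-spaces.

Let $\cK$ be the space of positively oriented pairs $(x,\alpha)$ with
$\alpha\in x^\perp$ and $q(\alpha)>0$. We use four known results.

\begin{itemize}
\item[(a)] A Hodge isometry which is a parallel transport, and which takes a
K\"ahler class to a K\"ahler class, is induced by an isomorphism \cite{Ve},
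\cite[Theorem 1.3]{Mar}.
\item[(b)] The group $\Mon$ has finite index in $O(\Lambda)$ \cite{Ve}.
\item[(c)] The kernel $\Aut_0(Z)$ of the action of $\Aut(Z)$ on $H^2$ is finite
\cite{Huy} and is a deformation invariant \cite[Theorem 2.1]{HT}.
\item[(d)] There is a set $\Delta\subset\Lambda$ (the MBM classes) with the
following property \cite{AV1,AV2}. The members of $\mathfrak M$ equipped with a
K\"ahler class correspond bijectively, through the period and the class, to the
pairs $(x,\alpha)\in\cK$ such that no $\delta\in\Delta$ is orthogonal to both $x$
and $\alpha$. These pairs form an open set $\cK^\circ$.
\end{itemize}

The invariant lattice $\Lambda^G$ has three positive directions. Let
$\cK_G\subset\cK$ consist of the pairs lying in $\Lambda^G_\R$, and put
$\cK^\circ_G=\cK_G\cap\cK^\circ$.

\begin{lemma}\label{connected}
The space $\cK^\circ_G$ is connected and simply connected. For each
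$h\in\Lambda^G_\R$ with $q(h)>0$, its subspace $\{\alpha=h\}$ is path connected.
\end{lemma}

\begin{proof}
The space $\cK_G$ is a bundle with fiber $\R^3\setminus\{0\}$ over the
contractible space of positive three-spaces in $\Lambda^G_\R$. So it is simply
connected. As $Y$ has an invariant K\"ahler class, no $\delta\in\Delta$ is
orthogonal to $\Lambda^G$. Hence each $\delta$ removes from $\cK_G$ either nothing
or a submanifold of real codimension three. By transversality and Baire's
theorem, paths and discs can be moved off all these submanifolds.

Similarly, $\{\alpha=h\}\subset\cK_G$ is the contractible space of positive planes
in $h^\perp\cap\Lambda^G_\R$. Each $\delta$ removes from it either nothing or a
submanifold of real codimension two.
\end{proof}

Let $\Sigma$ be the set of isomorphism classes of quadruples
$(Z,\theta,\kappa,\rho)$. Here $(Z,\theta)\in\mathfrak M$, the map
$\rho:G\to\Aut(Z)$ is a symplectic action inducing the given action on $\Lambda$,
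and $\kappa$ is an invariant K\"ahler class. Equivariant Kuranishi families give
$\Sigma$ a topology.

\begin{lemma}\label{cover}
The map $\Sigma\to\cK^\circ_G$ is a trivial finite covering.
\end{lemma}

\begin{proof}
A point of $\cK^\circ_G$ determines $(Z,\theta,\kappa)$ by (d). Let $\bar G$ be
the image of $G$ in $\Mon$, and let $\mathcal A(Z)$ be its inverse image in
$\Aut(Z)$. By (a), $\mathcal A(Z)$ is an extension of $\bar G$ by $\Aut_0(Z)$. The
fiber of $\Sigma$ is the finite set of lifts $G\to\mathcal A(Z)$, modulo
conjugation by $\Aut_0(Z)$.

By the local Torelli theorem, $\mathcal A(Z)$ fixes the part of $\Def(Z)$ with
periods in $\Lambda^G_\R$. So it embeds in $\mathcal A(Z_t)$ for $t$ in that part.
By (c) the two groups have the same order. Thus the map is a finite covering, and
it is trivial by Lemma \ref{connected}.
\end{proof}

Let $\Sigma_0\cong\cK^\circ_G$ be the sheet containing $Y$, with its action and
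the identity marking. The choice of an invariant K\"ahler class does not matter,
since these classes form a convex set. The next proof is the argument of
\cite[Theorem 4.6]{Huy}, with the group action added.

\begin{lemma}\label{sheet}
There is a marking $\theta'$ for which $Y'$, with its action, lies in $\Sigma_0$
and has the same period as $Y$.
\end{lemma}

\begin{proof}
Let $H$ be a $G$-linearized line bundle on $Y'$, so ample that its section ring is
generated in degree one. We view it also on $Y$. Since $f^*$ is a parallel
transport \cite[Theorem 3.1]{Mar}, we have $q(H)>0$ on $Y$ and
$$
h^0(Y,kH)=h^0(Y',kH)=\chi(Y',kH)=\chi(Y,kH),\qquad k\ge1.
$$

The periods in $H^\perp\cap\Lambda^G_\R$ form a smooth subspace of $\Def(Y)$, of
dimension $\operatorname{rank}\Lambda^G-3\ge1$. At a very general point $t$ of it,
$N^1(Y_t)^G=\Q H$. The manifold $Y_t$ is projective by the criterion of
\cite{Huy}, so it has an invariant ample class. Hence $H$ is ample on $Y_t$.

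Take a small disc in this subspace, centered at $0$ and containing a very general
point. Let $\cY$ be the family over it. The bundle $H$ and its linearization
extend to $\cY$. The dimension $h^0(Y_t,kH)$ is the same at $0$ as at very general
$t$. Therefore all sections on $Y$ extend.

As in the proof of Proposition \ref{deform}, the Proj of the resulting section
algebra is a smooth $G$-family $\cY'$ over a smaller disc, with central fiber $Y'$.
There is an equivariant meromorphic map $\cY\dashrightarrow\cY'$. At a very general
point $t_1$, the fiber of the algebra is the full section ring of the ample bundle
$H$. So this map is an isomorphism over a neighborhood of $t_1$.

Transport the marking from $Y$ to $Y_{t_1}\cong Y'_{t_1}$, and then to $Y'$. This
gives a path in $\Sigma$. The period maps of the two marked families agree near
$t_1$, and so they agree at $0$.
\end{proof}

\subsection{Common perpendiculars}

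In the hyperbolic plane of $V$, the following lemma asks for a common
perpendicular of the geodesic $t^\perp$ and one of its translates, with both feet in
prescribed arcs. Much more precise statements of this kind are known \cite{PP}. We
give a direct proof of what we need.

\begin{lemma}\label{perp}
Let $(V,q)$ be a rational quadratic space of signature $(2,1)$, and let $t\in V$
satisfy $q(t)>0$. Let $C_1$ and $C_2$ be nonempty open cones of positive vectors in
the plane $t^\perp\subset V_\R$. For every arithmetic subgroup
$\Gamma\subset SO(V)$ there are $\gamma\in\Gamma$ and a rational $\ell\in C_1$ with
$\gamma\ell\in C_2$.
\end{lemma}

\begin{proof}
Fix a rational volume form and define the cross product by
$(a\times b,c)=\det(a,b,c)$. It is rational and $SO(V)$-equivariant.

The isotropic vectors $v$ with $(t,v)=1$ are the vectors $t/q(t)+w$ with
$w\in t^\perp$ and $q(w)=-1/q(t)$. The map $w\mapsto t\times w$ is an automorphism
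of $t^\perp$ which exchanges negative and positive vectors. So there are independent
isotropic vectors $v_\pm$ with
$$
(t,v_\pm)=1,\qquad t\times v_-\in C_1,\qquad v_+\times t\in C_2 .
$$
These are open conditions on the pair of lines $\R v_\pm$.

The group $\Gamma$ is a lattice in $SO(2,1)$. Hence the pairs of fixed points of its
hyperbolic elements are dense among all pairs of isotropic lines. We may therefore
assume that $gv_\pm=\lambda^{\pm1}v_\pm$ for some $g\in\Gamma$ and $\lambda>1$.

In an eigenbasis of $g$, the coefficients of $v_+$ and of $v_-$ in $t$ are both equal
to $c=1/(v_+,v_-)$. Thus $\lambda^{-k}g^{\pm k}t\to cv_\pm$ as $k\to\infty$. Put
$\ell_k=\operatorname{sgn}(c)\,t\times g^{-k}t$. Then $\ell_k$ and
$g^k\ell_k=\operatorname{sgn}(c)\,g^kt\times t$ are rational vectors of $t^\perp$,
and
$$
\lambda^{-k}\ell_k\to|c|\,t\times v_-,\qquad
\lambda^{-k}g^k\ell_k\to|c|\,v_+\times t .
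$$
Take $\gamma=g^k$ and $\ell=\ell_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hk}]
Let $x_0$ be the period of $Y$. Through the marking $\theta'$ of Lemma \ref{sheet},
both $C$ and $C'$ are open cones of positive vectors in $N^1(Y)^G_\R$. Choose a
rational plane $N$ meeting both. It has signature $(1,1)$, so there is $t\in\Lambda^G$
orthogonal to $N$ with $q(t)>0$. Put $V=N\oplus\Q t$.

Consider the elements of $\Mon$ which have determinant one and are the identity on
$V^\perp$. By (b) they form an arithmetic subgroup of $SO(V)$. They commute with $G$,
so they act on $\Sigma$ by changing the marking. By Lemma \ref{cover}, a subgroup
$\Gamma$ of finite index preserves $\Sigma_0$. Lemma \ref{perp} gives
$\gamma\in\Gamma$ and a rational $\ell\in C$ such that $\ell'=\gamma\ell$ lies in $C'$.

With their actions, both $(Y,\gamma,\ell)$ and $(Y',\theta',\ell')$ belong to
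$\Sigma_0$. They lie over $(\gamma x_0,\ell')$ and $(x_0,\ell')$. By Lemma
\ref{connected} they are joined by a path in $\Sigma_0$ along which the K\"ahler class
is the fixed rational class $\ell'$. Finitely many equivariant polarized Kuranishi
families cover this path, which proves the proposition.
\end{proof}

\section{Choice of polarizations}

\subsection{The proof of Theorem \ref{main}}

Suppose first that $h^{2,0}(X)=0$. Then all classes are persistent on both $X$ and
$X'$. Apply Lemma \ref{general} with $N=N^1$ on each side. The polarizations obtained
are matched, and Proposition \ref{glue} applies. This proves the second statement of
the theorem.

In general, $f$ identifies the fundamental groups of $X$ and $X'$. By the
decomposition theorem \cite{Be}, we can choose corresponding finite \'etale Galois
covers $\widetilde X$ and $\widetilde X'$, with group $G$, each of which is a product
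of an abelian variety, hyper-K\"ahler manifolds and Calabi--Yau manifolds of dimension
at least three. The map $f$ lifts to an equivariant birational map $\tilde f$.

The map $\tilde f$ is a product of birational maps of factors. Indeed, by the Bochner
principle,
$$
H^0(\widetilde X,\End T_{\widetilde X})=\End(\C^a)\times\C^b,
$$
where $a$ is the dimension of the abelian factor and $b$ is the number of other factors.
So the tangent bundles of the factors are the images of the primitive central
idempotents. As $\tilde f$ is an isomorphism in codimension one, it preserves this
algebra, and hence the foliations by factors. Corresponding factors have the same type,
and $\tilde f$ identifies the two abelian factors. For the same reason $G$ acts by
products of isomorphisms of factors.

Write
$$
\widetilde X=A\times W\times Z,\qquad \widetilde X'=A\times W'\times Z'.
$$
Here $A$ is the abelian factor, $W$ is the product of those hyper-K\"ahler factors whose
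stabilizer in $G$ preserves their symplectic form, and $Z$ is the product of the
remaining factors. The group $G$ acts diagonally, and
\begin{equation}\label{noforms}
H^{2,0}(Z)^G=H^{2,0}(Z')^G=0 .
\end{equation}

Apply Proposition \ref{hk} to one factor in each $G$-orbit of factors of $W$, with the
action of its stabilizer. Taking the product over the translates of these factors, we
obtain invariant polarizations $\ell$ and $\ell'$ such that $(W,\ell)$ and $(W',\ell')$
are deformation equivalent as polarized $G$-manifolds. Equivariant deformations preserve
freeness. So $G$ acts freely on $A\times W\times Z'$, and
$$
X''=(A\times W\times Z')/G
$$
is a $K$-trivial manifold birational to $X$.

Fix an invariant polarization $\ell_A$ on $A$. We identify invariant classes on the
covers with classes on the quotients. For invariant polarizations $\nu$ on $Z$ and $\nu'$
on $Z'$, put
$$
L=\ell_A+\ell+\nu,\qquad L''=\ell_A+\ell+\nu',\qquad L'=\ell_A+\ell'+\nu' .
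$$
These classes are ample on $X$, $X''$ and $X'$ respectively. Deforming $W$ into $W'$ shows
that
\begin{equation}\label{same}
M(X'',L'')=M(X',L')
\end{equation}
for every $\nu'$.

Let $N=H^2(Z,\Q)^G=H^2(Z',\Q)^G$. Every small deformation of $X$ is the quotient of a
product $A_t\times W_t\times Z_t$ of equivariant deformations. Condition \eqref{noforms}
persists for $Z_t$. So $N$ consists of persistent classes on $X$, and likewise on $X''$.

By Lemma \ref{general} we may choose $\nu$ and $\nu'$ so that both $\Mon(X,L)$ and
$\Mon(X'',L'')$ fix $N$ pointwise. Since $L''-L\in N$, the polarizations $L$ and $L''$ are
matched. The theorem now follows from Proposition \ref{glue} and \eqref{same}. \qed

\subsection{A constraint on the polarizations}

We prove Theorem \ref{main-3}. For fourfolds of $K3^{[2]}$ type, the moduli space with a
primitive polarization of given square $q$ and given divisibility is irreducible \cite{Ap}.
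We use three facts about it.
\begin{itemize}
\item For $q=2$ it is dominated by the space of double EPW sextics, so it is unirational
\cite{OG}.
\item For divisibility one and $q\ge24$ it is of general type \cite{GHS}.
\item For divisibility two and $q\ge174$ it is of general type. This is a special case of the
results of \cite{BBBF}.
\end{itemize}

Let $F$ be a K3 surface whose Picard group is generated by an ample class $H$ with
$H^2=2\cdot181$. Let $X'=F^{[2]}$. Its N\'eron--Severi lattice is $\Z H\oplus\Z\delta$ with
$q(\delta)=-2$, and it has determinant $-724$.

The minimal positive solution of $x^2-4\cdot181\,y^2=5$ is $(27,1)$. By \cite[Lemma 13.3]{BM},
a class $aH-b\delta$ is ample exactly when $a>0$ and $0<b/a<362/27$. Such a class has square
$$
q=2(181a^2-b^2)>\tfrac{1810}{729}\,a^2 .
$$
If it is primitive, its divisibility is $\gcd(a,2)$.

For $a=1,3$ the smallest squares are $24$ and $58$, and for $a\ge5$ we have $q>62$. For
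$a=2,4,6,8$ the smallest squares of primitive ample classes are $198$, $174$, $550$ and $270$,
and for $a\ge10$ we have $q>248$. Hence $M(X',L')$ is of general type for every polarization
$L'$.

On the other hand, $181$ is a prime congruent to $1$ modulo $4$. So $b^2-181a^2=-1$ is solvable,
and the positive cone contains a class $L$ of square $2$. After applying reflections in prime
exceptional classes, we may assume that $L$ lies in the closure of the movable cone \cite{Mar}.

The walls of this cone, and those separating the nef cones of the birational models, are
orthogonal to classes of square $-2$ or $-10$ \cite{BM}. Such a class cannot be orthogonal to $L$,
because the two would span a sublattice of determinant $-4$ or $-20$, and neither number is a
multiple of $724$. Thus $L$ is ample on a hyper-K\"ahler model $X$ of $X'$, and $M(X,L)$ is
unirational. \qed

\begin{remark}
In this example $M(X,L)$ is not birational to any polarized moduli space of $X'$, so no choice of
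compactifications makes them $K$ equivalent. By Theorem \ref{main-2}, however, there are rays
arbitrarily close to that of $L$ whose moduli spaces coincide with polarized moduli spaces of $X'$.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[AV1]{AV1} E. Amerik and M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds},
Int. Math. Res. Not. (2015), no. 23.

\bibitem[AV2]{AV2} E. Amerik and M. Verbitsky, \emph{Teichm\"uller space for hyperk\"ahler and
symplectic structures}, J. Geom. Phys. \textbf{97} (2015).

\bibitem[Ap]{Ap} A. Apostolov, \emph{Moduli spaces of polarized irreducible symplectic manifolds are
not necessarily connected}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{o-minimal GAGA and a conjecture
of Griffiths}, Invent. Math. \textbf{232} (2023).

\bibitem[BBBF]{BBBF} I. Barros, P. Beri, E. Brakkee and L. Flapan, \emph{Kodaira dimension of moduli
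spaces of hyperk\"ahler varieties}, arXiv:2212.12586.

\bibitem[BM]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing:
nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern
est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[dFH]{dFH} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano
varieties}, J. Reine Angew. Math. \textbf{651} (2011).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of irreducible
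symplectic manifolds}, Compos. Math. \textbf{146} (2010).

\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized
Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013).

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math.
\textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer.
Math. Soc. \textbf{5} (1992).

\bibitem[Mar]{Mar} E. Markman, \emph{A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in: Complex and Differential Geometry, Springer, 2011.

\bibitem[OG]{OG} K. O'Grady, \emph{Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter
sextics}, Duke Math. J. \textbf{134} (2006).

\bibitem[PP]{PP} J. Parkkonen and F. Paulin, \emph{Counting common perpendicular arcs in negative
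curvature}, Ergodic Theory Dynam. Systems \textbf{37} (2017).

\bibitem[Sch]{Sch} G. Schumacher, \emph{Moduli of polarized K\"ahler manifolds}, Math. Ann.
\textbf{269} (1984).

\bibitem[Sz]{Sz} B. Szendr\H{o}i, \emph{Calabi--Yau threefolds with a curve of singularities and
counterexamples to the Torelli problem}, Internat. J. Math. \textbf{11} (2000).

\bibitem[Ve]{Ve} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for
hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013); erratum, \textbf{169} (2020).

\bibitem[Vi]{Vi} E. Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\bibitem[W]{W} C.-L. Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\end{thebibliography}

\end{document}
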